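\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\emph{\roman*})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:hP}}
\newtheorem*{introC}{Theorem \ref{thm:nterm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
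\newcommand{\B}{\mathrm{B}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ash}{\text{\normalfont\textexclamdown}}

\begin{document}

\title{Every connected operad has a Koszul model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over any commutative ring, every differential graded operad which is trivial in arities $0$ and $1$ is weakly equivalent to a \emph{binary quadratic Koszul} operad with projective symmetric group actions. The construction is functorial, and operads with a finite cofibrant model have a finitely presented Koszul model. We determine exactly when a non-negatively graded operad has a non-negatively graded Koszul model. As special cases we obtain a Koszul $E_\infty$-operad over $\ZZ$, and an operad of \emph{hemistrict Lie algebras} whose classical Koszul resolution is a cofibrant resolution of the Lie operad over $\ZZ$. We give two further applications. For every $n$, weak Lie $n$-algebras are equivalent to strict algebras over a finitely presented Koszul operad. Spectral partition Lie algebras are also equivalent to strict algebras over a binary quadratic Koszul operad.
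\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Koszul duality is the usual way to pass from a type of algebra to its homotopy invariant counterpart. Suppose that an operad $\cP$ is generated by binary operations, has quadratic relations, and is Koszul. Then the presentation alone determines a cooperad $\cP^\ash$ and a resolution $\Omega\cP^\ash\to\cP$, see \cite{GK,GJ,LV}. The theory is available over any commutative ring \cite{Fr04}, but the resolution is cofibrant only if the symmetric groups act projectively on $\cP^\ash$. Over $\ZZ$ this fails for the operads $\Com$ and $\Lie$. This is why $C_\infty$-algebras have to be replaced by $E_\infty$-algebras, and $L_\infty$-algebras by weak Lie algebras.

There are several ways to restore projectivity. One can tensor with the Barratt--Eccles operad \cite{BF}, use the higher bar construction of Dehling--Vallette \cite{DV}, or work with the quasi-planar cooperads of Le Grignou--Roca i Lucio \cite{LGR}. The surjections cooperad of Brantner--Campos--Nuiten \cite{BCN} gives, after suspension, an explicit $\Sy$-free resolution of $\Lie^\ash$. All of these give up the binary quadratic presentation. Kriz--May \cite{KM} and Richter--Sagave \cite{RS} do describe $E_\infty$-algebras by a binary product, but they replace chain complexes by a category of modules or of diagrams.

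Dehling and Vallette \cite{DV} posed the problem of reconciling $E_\infty$-operads with Koszul duality, and proposed to look for a new kind of duality. In the absence of such a theory, Dehling \cite{Deh} resolved $\Lie^\ash$ by hand in low degrees, and used this to extend Roytenberg's weak Lie 2-algebras \cite{Roy} to three terms. Borsten--Kim--Saemann \cite{BKS} sought to describe weak Lie algebras as homotopy algebras over a quadratic operad of \emph{hemistrict} Lie algebras, in which all operations are binary. They constructed such an operad with a bracket and one alternator, which only corrects the lowest degree. They also observed that the next step, modelled on the formulas of \cite{Deh}, is not confluent.

We show that the classical Koszul duality suffices, provided that one first changes the operad within its homotopy type. This holds for every operad $\cP$ which is \emph{connected}, i.e.\ has $\cP(0)=0$ and $\cP(1)=\kk$. By a \emph{Koszul model} of $\cP$ we mean a binary quadratic Koszul dg operad $\cK$, weakly equivalent to $\cP$, such that $\cK$ and $\cK^\ash$ are $\Sy$-cofibrant. The ordinary Koszul resolution $\Omega\cK^\ash$ is then a cofibrant model of $\cP$.

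\begin{introA}
Let $\cP$ be a connected dg operad over a commutative ring, and let $\cA$ be a cofibrant replacement of $\cP$.
\begin{enumerate}
\item The operad $\cP$ has a Koszul model which depends functorially on $\cP$.
\item If $\cP$ is non-negatively graded, then it has a non-negatively graded Koszul model if and only if $H_d(\B\cA(n))=0$ whenever $d<n-1$.
\item If $\cP$ is weakly equivalent to a quasi-free operad on a finite projective $\Sy$-module, then it has a finitely presented Koszul model.
\end{enumerate}
\end{introA}

An operad generated by binary operations is connected, so the hypothesis is the natural one. The theorem says that the Koszul property puts no further restriction on the homotopy type of an operad, much as asphericity puts none on the homology of a connected space \cite{KT}. It should not be confused with the fact that every operad has a quadratic-linear Koszul presentation with generators of all arities, see e.g.\ \cite{Val}. Our presentations are homogeneous and consist of one complex in arity $2$ and one in arity $3$.

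The construction, given in Section~\ref{S:repl}, combines two ideas. First, we allow an edge of a tree to carry a tuple of inputs. An operation of any arity then becomes a binary operation, applied to one input and to the tuple of the others, and tuples can be assembled by binary operations. This is the familiar passage from an operad to the coloured operad underlying its prop, which we carry out for cooperads. Second, we merge all colours into one by attaching an acyclic complex to each half-edge that carries a tuple of length at least two. The auxiliary operations then become invisible in homology, while the Koszul property does not see the differential. We verify that property by the filtration method of Priddy \cite{Pr}, in the operadic form due to Hoffbeck \cite{Hof} and Dotsenko--Khoroshkin \cite{DK}.

To control degrees, we construct a truncation of the bar construction in Section~\ref{S:trunc}. The main theorem is proved in Section~\ref{S:models}. In Section~\ref{S:appl} we return to the problems above.

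\begin{introB}
Over any commutative ring there are non-negatively graded binary quadratic Koszul operads $h\Com$ and $h\Lie$ which are arity-wise projective resolutions of $\Com$ and $\Lie$. In particular, $h\Com$ is an $E_\infty$-operad, and $\Omega(h\Com^\ash)$ and $\Omega(h\Lie^\ash)$ are cofibrant resolutions of $\Com$ and $\Lie$.
\end{introB}

We know of no earlier binary quadratic Koszul $E_\infty$-operad over $\ZZ$ or over a field of positive characteristic. The operads $h\Com$ and $h\Lie$ are large, see Remark~\ref{rk:size}. For algebras with a bounded number of terms, however, finitely many operations suffice.

\begin{introC}
For every $n$ there is a finitely presented Koszul operad $h_n\Lie$ such that the homotopy category of weak Lie $n$-algebras is equivalent to that of strict $h_n\Lie$-algebras on $n$-term complexes. The same holds for $\Com$.
\end{introC}

We close with a binary quadratic description of spectral partition Lie algebras, which govern formal moduli problems in positive characteristic \cite{BrM}.

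\section{Preliminaries}\label{S:prelim}

We fix conventions in Section~\ref{S:conv} and collect the results that we quote in Section~\ref{S:barcobar}. Section~\ref{S:koszul} defines Koszul models, and Section~\ref{S:lemmas} contains three lemmas on chain homotopy equivalences. Our general references are \cite{Fr04,Fr09a,LV}.

\subsection{Conventions and notation}\label{S:conv}
Throughout, $\kk$ is a commutative ring. Complexes are $\ZZ$-graded, differentials have degree $-1$, and $s$ denotes suspension. All signs written $\pm$ come from the Koszul rule. We put $[m]=\{1,\dots,m\}$ and index $\Sy$-modules by finite sets. All operads and cooperads are differential graded and connected.

An $\Sy$-module $N$ is \emph{projective} if every $N(n)_d$ is a projective $\kk[\Sy_n]$-module. It is \emph{$\Sy$-cofibrant} if every $N(n)$ is a cofibrant complex of $\kk[\Sy_n]$-modules. It is \emph{finite} if $\bigoplus_{n,d}N(n)_d$ is finitely generated over $\kk$. A morphism is a \emph{strong equivalence} if it is an equivariant chain homotopy equivalence in each arity. We use the following standard facts.
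\begin{itemize}
\item An $\Sy$-cofibrant module is projective.
\item A projective module is $\Sy$-cofibrant if it is bounded below in each arity, or if it is strongly equivalent to an $\Sy$-cofibrant module.
\item A quasi-isomorphism of $\Sy$-cofibrant modules is a strong equivalence.
\end{itemize}

\subsection{Bar and cobar constructions}\label{S:barcobar}
Our trees are rooted, with the root at the bottom. Their leaves are labelled by $[n]$, and every vertex has at least two inputs. Such trees have no non-trivial automorphisms.

A cooperad $\cC$ is determined by its partial decompositions
\[
\Delta_S\colon\cC(I)\to\cC(I/S)\otimes\cC(S),\qquad S\subset I,\quad 2\le|S|<|I|,
\]
where $I/S=(I\setminus S)\sqcup\{*\}$. They are natural in bijections, and coassociative for nested and for disjoint subsets.

The cobar construction $\Omega\cC$ is spanned by trees with vertices labelled by $s^{-1}\cC$. Its differential is $d_1+d_2$, where $d_1$ is induced by the differential of $\cC$ and $d_2$ splits a vertex by means of the $\Delta_S$. The bar construction $\B\cA$ of an operad is spanned by trees labelled by $s\cA$, and there $d_2$ contracts an edge. We quote the following results.

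\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Connected operads form a model category with functorial factorizations. Weak equivalences are quasi-isomorphisms and fibrations are surjections. Cofibrant operads are $\Sy$-cofibrant, and a non-negatively graded operad has a non-negatively graded cofibrant replacement \cite{Hin,BeM,Fr09a}.
\item\label{H2} The functors $\B$ and $\Omega$ preserve projectivity and $\Sy$-cofibrancy. They send arity-wise $\kk$-linear homotopy equivalences to quasi-isomorphisms. If $\cC$ is $\Sy$-cofibrant, then $\Omega\cC$ is a cofibrant operad. If $\cC$ is projective, then the unit $\cC\to\B\Omega\cC$ is a quasi-isomorphism. If $\cA$ is quasi-free on a projective $\Sy$-module $G$, then the projection $\B\cA(n)\to sG(n)$ is a quasi-isomorphism for $n\ge2$ \cite{GJ,Fr04,Fr09a}.
\item\label{H3} Restriction along a quasi-isomorphism of $\Sy$-cofibrant operads is an equivalence between the homotopy categories of algebras. For non-negatively graded operads the same holds for non-negatively graded algebras \cite[Theorem~12.5.A]{Fr09b}.
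\end{enumerate}

\subsection{Koszul operads}\label{S:koszul}
An operad is \emph{binary quadratic} if it has the form $\cK=\cT(E)/(R)$. Here $\cT(E)$ is the free operad on a complex $E$ in arity $2$, and $R\subset\cT(E)(3)$ is an equivariant subcomplex. It is \emph{finitely presented} if $E$ and $R$ are finite.

The Koszul dual cooperad $\cK^\ash\subset\B\cK$ is the kernel of $d_2$ on the span of the binary trees. We call $\cK$ \emph{Koszul} if its components are $\kk$-projective and the inclusion of $\cK^\ash$ induces an isomorphism onto $H(\B\cK,d_2)$. Thus we ask that the underlying graded operad be Koszul. Since the number of vertices is bounded in each arity, $\cK^\ash\to\B\cK$ is then also a quasi-isomorphism for the full differential.

\begin{df}
A \emph{Koszul model} of an operad $\cP$ is a binary quadratic Koszul operad $\cK$, connected to $\cP$ by a zigzag of quasi-isomorphisms, such that $\cK$ and $\cK^\ash$ are $\Sy$-cofibrant.
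\end{df}

For a cooperad $\cD$, let $F_q(n)\subset\Omega\cD(n)$ be spanned by the trees with $n-1-q$ vertices. We call $q$ the \emph{syzygy degree}. It is preserved by $d_1$ and lowered by one by $d_2$. The homology of $d_2$ in syzygy degree zero is the binary quadratic operad
\begin{equation}\label{eq:Q}
\Q(\cD)=\cT\big(s^{-1}\cD(2)\big)\big/\big(d_2\,s^{-1}\cD(3)\big).
\end{equation}
It receives a morphism of dg operads from $\Omega\cD$. If $\cK$ is binary quadratic, then $\Q(\cK^\ash)=\cK$.

\subsection{Strong equivalences}\label{S:lemmas}
A degreewise split surjection with contractible kernel is a homotopy equivalence, and so is a degreewise split injection with contractible cokernel. We recognize contractible complexes as follows.

\begin{lm}\label{lm:contr}
Let $X$ be a complex of projective modules over a ring, with an auxiliary grading $X=\bigoplus X^q$ taking finitely many values. Suppose that $d=d'+d''$, where $d'$ lowers $q$ by one and $d''$ preserves $q$. If $(X,d')$ is exact, then $X$ is contractible.
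\end{lm}

\begin{proof}
The complex $(X,d')$ is a sum of bounded exact complexes of projectives. Hence there is a map $h$, raising $q$ by one, with $d'h+hd'=1$. Then $dh+hd=1+u$, where $u=d''h+hd''$ raises $q$ and is therefore nilpotent. So $1+u$ is a chain automorphism, and $h(1+u)^{-1}$ is a contraction.
\end{proof}

\begin{lm}\label{lm:counit}
For a projective operad $\cA$, the counit $\Omega\B\cA\to\cA$ is a strong equivalence.
\end{lm}

\begin{proof}
For $n\geq2$, the complex $\Omega\B\cA(n)$ is spanned by trees labelled by $\cA$ in which each inner edge is either a bar edge or a cobar edge. The trees with one vertex form a subcomplex, which the counit maps isomorphically onto $\cA(n)$. On the quotient, let $-q$ be the number of cobar edges, and let $d'$ be the part of the differential which turns a bar edge into a cobar edge. For each underlying tree, $d'$ is the differential of a cube of isomorphisms of positive dimension, so it is exact. The rest of the differential preserves $q$. Now apply Lemma~\ref{lm:contr}.
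\end{proof}

\begin{lm}\label{lm:recog}
Let $\cD$ be a projective cooperad. Suppose that $(\Omega\cD,d_2)$ has no homology in positive syzygy degree, and that $\cK=\Q(\cD)$ has $\kk$-projective components. Then $\cK$ is projective and Koszul, $\cK^\ash\cong\cD$, and $\Omega\cD\to\cK$ is a strong equivalence.
\end{lm}

\begin{proof}
For $n\ge2$, the sequence of graded modules
\[
0\to F_{n-2}(n)\to\dots\to F_0(n)\to\cK(n)\to0
\]
is exact and its terms are $\kk$-projective, so it splits over $\kk$. A projective $\kk[\Sy_n]$-module is a summand of a coinduced module, so any $\kk$-split injection out of it splits equivariantly. Working from the left, we find that the whole sequence splits equivariantly. Hence $\cK$ and the kernel of $\Omega\cD\to\cK$ are projective. By Lemma~\ref{lm:contr} with $d'=d_2$, the kernel is contractible.

Now discard the differential of $\cD$. The map $\Omega\cD\to\cK$ remains a homotopy equivalence, so $\cD\to\B\Omega\cD\to\B\cK$ is a quasi-isomorphism by \ref{H2}. The twisting morphism $\cD\to\cK$ vanishes outside arity $2$, so this composite lands in the span of the binary trees. That span contains no non-zero $d_2$-boundaries. It follows that $\cD\cong\cK^\ash\cong H(\B\cK,d_2)$. The map $\cD\to\B\cK$ also commutes with the original differentials, so $\cD\cong\cK^\ash$ as dg cooperads.
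\end{proof}

\section{A Koszul replacement for cooperads}\label{S:repl}

In this section $\cC$ is a projective cooperad. We fix $M\in\{2,3,\dots\}\cup\{\infty\}$ such that $\cC(n)=0$ for $n>M$. Finite values of $M$ are needed only for the finiteness statements. After some notation in Section~\ref{S:surj}, we define a cooperad $\tC$ in Section~\ref{S:tC} and compare it with $\cC$ in Section~\ref{S:compare}. In Section~\ref{S:KoszulProp} we show that $\tC$ is the Koszul dual of a Koszul operad.

\subsection{Decomposition along surjections}\label{S:surj}
For a surjection $f\colon X\to Y$ of finite sets, put
\[
\cC_f=\bigotimes_{y\in Y}\cC\big(f^{-1}(y)\big).
\]
Given a factorization $f=hg$ into surjections, we decompose each factor along the restriction of $g$ to $f^{-1}(y)$. This gives a chain map
\[
\delta_{h,g}\colon\cC_{hg}\to\cC_h\otimes\cC_g .
\]
The cooperad axioms imply the following properties.
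\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} We have $(\delta_{k,h}\otimes1)\,\delta_{kh,g}=(1\otimes\delta_{h,g})\,\delta_{k,hg}$.
\item\label{D2} If $g$ or $h$ is a bijection, then the corresponding factor is $\kk$, and $\delta_{h,g}$ is the relabelling isomorphism.
\item\label{D3} We have $\cC_{f\sqcup f'}=\cC_f\otimes\cC_{f'}$, compatibly with the maps $\delta$.
\end{enumerate}

\subsection{The cooperad \texorpdfstring{$\tC$}{C-tilde}}\label{S:tC}
We refer to positive integers as \emph{colours}. Let $\Out_1=\kk\,\omega_1$ and $\In_1=\kk\,\iota_1$, both in degree zero. For $m\ge2$ define acyclic complexes
\begin{align*}
\Out_m&=\kk\,\omega_m\oplus\kk\,\omega'_m, & |\omega_m|&=m-1, & d\omega'_m&=\omega_m,\\
\In_m&=\kk\,\iota_m\oplus\kk\,\iota'_m, & |\iota_m|&=1-m, & d\iota'_m&=\iota_m .
\end{align*}
For every $m$, the element $\iota_m\otimes\omega_m$ is a cycle of degree zero.

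A \emph{colouring} of a finite set $I$ is a family of colours $a=(a_i)_{i\in I}$. We write
\[
X_a=\{(i,p)\mid i\in I,\ p\in[a_i]\},\qquad |a|=\sum_{i\in I}a_i .
\]

\begin{df}\label{df:tC}
Put $\tC(0)=0$ and $\tC(1)=\kk$. For $|I|\ge2$ put
\[
\tC(I)=\bigoplus_{a,\,c,\,f}\ \Out_c\otimes\cC_f\otimes\bigotimes_{i\in I}\In_{a_i} .
\]
The sum runs over colourings $a$ of $I$ with $|a|\le M$, colours $c$, and surjections $f\colon X_a\to[c]$.
\end{df}

A bijection of $I$ acts on the colourings, on the sets $X_a$, and on the last tensor product. This makes $\tC$ an $\Sy$-module.

Let $S\subset I$ with $2\le|S|<|I|$, and let $g\colon X_{a|S}\to[b]$ be a surjection. Write $a/b$ for the colouring of $I/S$ which agrees with $a$ outside $S$ and gives $*$ the colour $b$. Note that $|a/b|\le|a|$. Extending $g$ by the identity gives a surjection $\hat g\colon X_a\to X_{a/b}$, and $\cC_{\hat g}=\cC_g$. For $\xi\in\cC_f$ we define
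\begin{equation}\label{eq:Delta}
\Delta_S\Big(\omega\otimes\xi\otimes\bigotimes_{i\in I}x_i\Big)
=\sum_{b,\,g}\sum\pm\Big(\omega\otimes\xi'\otimes\iota_b\otimes\bigotimes_{i\notin S}x_i\Big)\otimes\Big(\omega_b\otimes\xi''\otimes\bigotimes_{i\in S}x_i\Big).
\end{equation}
The first sum runs over the finitely many $(b,g)$ for which $f$ factors as $h\hat g$. The map $h$ is then unique, and the second sum is $\delta_{h,\hat g}(\xi)=\sum\xi'\otimes\xi''$. The signs arise from inserting $\iota_b\otimes\omega_b$ and reordering the factors.

\begin{lm}\label{lm:coop}
The maps \eqref{eq:Delta} make $\tC$ a dg cooperad.
\end{lm}

They are chain maps, since $\delta_{h,\hat g}$ is a chain map and $\iota_b\otimes\omega_b$ is a cycle of degree zero. They are natural in bijections by construction. Coassociativity is checked in Appendix~\ref{A:coass}.

\subsection{Comparison with \texorpdfstring{$\cC$}{C}}\label{S:compare}
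The summand of $\tC(I)$ in which all colours equal $1$ is $\cC(I)$. Let $\pi\colon\tC\to\cC$ be the projection onto it. On this summand, the term $b=1$ of \eqref{eq:Delta} is the partial decomposition of $\cC$. All other terms, and all terms coming from other summands, involve a colour greater than $1$. Hence $\pi$ is a morphism of dg cooperads.

\begin{pp}\label{pp:compare}
The cooperad $\tC$ is projective, and $\pi$ and $\Omega\pi$ are strong equivalences. Moreover:
\begin{enumerate}
\item if each $\cC(n)$ is concentrated in degrees $\ge n-1$, then so is each $\tC(n)$;
\item if $\cC$ is finite and $M<\infty$, then $\tC$ is finite.
\end{enumerate}
\end{pp}

\begin{proof}
The stabilizer of a surjection $f\colon X\to[c]$ in the symmetric group of $X$ is the product of the symmetric groups of the fibres, and $\cC_f$ is projective over it. So $\bigoplus_f\cC_f$ is projective over the symmetric group of $X$. The stabilizer of a colouring $a$ acts faithfully on $X_a$. Hence $\bigoplus_f\cC_f$ is projective over this stabilizer, and it stays so after tensoring with a $\kk$-free module. Inducing up, we see that $\tC(I)$ is projective.

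The kernel of $\Omega\pi$ in arity $n$ is the graded direct summand spanned by the trees in which some colour is greater than $1$. Let $q$ count the primed elements $\omega'_m$ and $\iota'_m$ in a tree. It is at most the number of half-edges. The part $d'$ of the differential that comes from the complexes $\Out_m$ and $\In_m$ lowers $q$ by one. The remaining parts preserve $q$, because \eqref{eq:Delta} inserts only unprimed elements. With respect to $d'$, the kernel is a sum of tensor products which each have a contractible factor. By Lemma~\ref{lm:contr}, the kernel is contractible over $\kk[\Sy_n]$. The same argument applies to $\pi$.

Under the hypothesis of (\emph{i}), the complex $\cC_f$ lies in degrees $\ge|a|-c$. The corresponding summand of $\tC(n)$ therefore lies in degrees at least
\[
(c-1)+(|a|-c)+(n-|a|)=n-1 .
\]
Under the hypothesis of (\emph{ii}), the numbers $n$ and $c$ are at most $|a|\le M$, so there are only finitely many summands.
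\end{proof}

\subsection{The Koszul property}\label{S:KoszulProp}

\begin{pp}\label{pp:koszul}
The complex $(\Omega\tC,d_2)$ has no homology in positive syzygy degree, and the components of $\Q(\tC)$ are $\kk$-projective.
\end{pp}

\begin{proof}
Fix an arity $n\geq2$. The assertions do not involve the symmetric group, so we may order the inputs of each vertex by the smallest leaf above them. If a vertex has input colouring $a$, we order $X_a$ lexicographically and thereby identify it with $[\,|a|\,]$.

\emph{Step 1: types.} A \emph{type} $\tau$ is a tree together with the following data at each vertex: colours $a$ and $c$, a surjection $f\colon X_a\to[c]$, and a basis element of $\Out_c$ and of each $\In_{a_i}$. We have
\[
\Omega\tC(n)=\bigoplus_\tau F_\tau ,
\]
where $F_\tau$ is a shift of the tensor product of the modules $\cC_f$ at the vertices. Each $F_\tau$ is $\kk$-projective.

Call a vertex \emph{plain} if $f$ is the order-preserving bijection and the output element is the unprimed $\omega_c$. A plain vertex has $c=|a|$ and $\cC_f=\kk$. In a type whose tree is binary, call an inner edge \emph{removable} if the following three conditions hold:
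\begin{itemize}
\item it is the second input of its lower vertex;
\item its upper vertex is plain, say with output colour $b$;
\item the lower vertex carries the element $\iota_b$ at this input.
\end{itemize}

To any type $\tau$ we assign a binary type $\hat\tau$. Consider a vertex with $r\ge3$ inputs, output element $\omega$, surjection $f$, and input elements $x_1,\dots,x_r$ of colours $a_1,\dots,a_r$. We replace it by a right comb with vertices $w_1,\dots,w_{r-1}$, where $w_{j+1}$ is attached to the second input of $w_j$. The root $w_1$ keeps $\omega$ and $f$, and the other vertices are plain. The input elements of $w_j$ are $x_j$ and $\iota_{a_{j+1}+\dots+a_r}$ for $j<r-1$, and those of $w_{r-1}$ are $x_{r-1}$ and $x_r$. The new edges form a set $J_\tau$ of removable edges of $\hat\tau$.

Conversely, let $J$ be any set of removable edges of a binary type. Its connected components are right combs. Colours add up along each comb, so the sum of the colours entering a comb equals the sum of the two input colours of its root. In particular, this sum is at most $M$. We can therefore contract the edges in $J$ and obtain a type. This shows that $\tau\mapsto(\hat\tau,J_\tau)$ is a bijection from types to pairs consisting of a binary type and a set of its removable edges. The syzygy degree of $F_\tau$ is $|J_\tau|$.

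\emph{Step 2: a filtration.} Let $\alpha(\tau)$ be the sequence of depths of the leaves $1,\dots,n$ in $\hat\tau$. Let
\[
\beta(\tau)=\sum_{v\text{ not plain}}2^{-\ell(v)},
\]
where $v$ runs over vertices of $\tau$ and $\ell(v)$ is the number of leaves above $v$. We order the sequences $\alpha$, and then the pairs $(\alpha,\beta)$, lexicographically. Only finitely many pairs occur.

A component $F_\tau\to F_{\tau'}$ of $d_2$ splits a vertex $v$, with inputs $1,\dots,r$, along a subset $S$ and a surjection $g$. It creates a new upper vertex $w$. Put $j=\min S$. There are three cases.

(a) \emph{The set $S$ is not $\{j,\dots,r\}$.} In the right comb that replaces $v$ in $\hat\tau$, input $i$ has depth $i$ for $i\le j$. After the splitting, the inputs $i<j$ keep their positions, and $S$ becomes the $j$-th input of the lower vertex. It is not the last input, so it sits at depth $j$. Since $j$ is the first input of $w$, it now has depth $j+1$. Only leaves above the inputs $j,\dots,r$ can change depth. The smallest of these leaves lies above input $j$, and its depth increases. Hence $\alpha(\tau')>\alpha(\tau)$.

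(b) \emph{We have $S=\{j,\dots,r\}$, but $g$ is not the order-preserving bijection.} The underlying trees of $\hat\tau$ and $\hat\tau'$ agree, so $\alpha$ is unchanged. The vertex $w$ is not plain, and the only other vertex whose status can change is $v$. Hence
\[
\beta(\tau')-\beta(\tau)\ge2^{-\ell(w)}-2^{-\ell(v)}>0 .
\]

(c) \emph{We have $S=\{j,\dots,r\}$, and $g$ is the order-preserving bijection.} Then $\hat g$ is the order-preserving bijection as well. So $w$ is plain, and the lower vertex keeps the surjection $f$. Thus $\hat\tau'=\hat\tau$, the pair $(\alpha,\beta)$ is unchanged, and $J_{\tau'}$ is $J_\tau$ with one edge deleted. Each edge of $J_\tau$ is deleted by exactly one such component. By \ref{D2}, this component is an isomorphism.

It follows that $(\alpha,\beta)$ defines a finite filtration of $(\Omega\tC(n),d_2)$ by subcomplexes. The differential of the associated graded complex consists of the components (c).

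\emph{Step 3: the associated graded complex.} This complex is the direct sum, over all binary types $\sigma$, of the subcomplexes $\bigoplus_{\hat\tau=\sigma}F_\tau$. Suppose that $\sigma$ has a removable edge $e$. The types with $e\notin J_\tau$ span a subcomplex, and deletion of $e$ maps the remaining summands isomorphically onto it. So the complex belonging to $\sigma$ is the cone of an isomorphism, and is acyclic. If $\sigma$ has no removable edge, its complex is $F_\sigma$, placed in syzygy degree zero.

The homology of the associated graded complex is thus $\kk$-projective and lies in syzygy degree zero. By the long exact sequences of the filtration, the same is true of $(\Omega\tC(n),d_2)$.
\end{proof}

We write $\K(\cC)=\Q(\tC)$, leaving $M$ implicit. For fixed $M$ this operad is functorial in $\cC$.

\begin{thm}\label{thm:coop}
The operad $\K(\cC)$ is projective, binary quadratic and Koszul, with Koszul dual $\tC$. The morphisms
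\[
\K(\cC)\longleftarrow\Omega\tC\longrightarrow\Omega\cC
\]
are strong equivalences. Moreover:
\begin{enumerate}
\item if $\cC$ is $\Sy$-cofibrant, then $\K(\cC)$ is a Koszul model of $\Omega\cC$;
\item if each $\cC(n)$ lies in degrees $\ge n-1$, then $\K(\cC)$ is non-negatively graded;
\item if $\cC$ is finite and $M<\infty$, then $\K(\cC)$ is finitely presented.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertions follow from Lemma~\ref{lm:recog} and Propositions~\ref{pp:compare} and~\ref{pp:koszul}. In (\emph{i}), the modules $\tC$ and $\K(\cC)$ are projective and strongly equivalent to the $\Sy$-cofibrant modules $\cC$ and $\Omega\cC$. Parts (\emph{ii}) and (\emph{iii}) follow from Proposition~\ref{pp:compare} and the presentation \eqref{eq:Q}.
\end{proof}

\begin{rk}
The presentation shows what becomes of the higher operations of $\Omega\cC$. Take $\xi\in\cC(3)$, viewed in $\tC(3)$ with all colours equal to $1$. The relation attached to $\xi$ has two groups of terms. Those with $b=1$ form the quadratic part of the cobar differential of $\xi$, for instance a Jacobiator. In those with $b=2$, one generator packs two inputs into a pair and another applies $\xi$ to the pair and the third input. Replace $\omega_2$ by $\omega'_2$ in the second group. Up to sign and terms involving $d\xi$, the boundary of the result is the first group. The ternary homotopy has become a sum of composites of binary operations.
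\end{rk}

\section{A truncation of the bar construction}\label{S:trunc}

Part (\emph{ii}) of Theorem~\ref{thm:coop} requires $\cC(n)$ itself to vanish below degree $n-1$, which is rarely true of a bar construction. Truncating each arity separately does not give a cooperad. We show here that the vanishing of the homology is nevertheless enough.

\begin{pp}\label{pp:trunc}
Let $\cA$ be a non-negatively graded projective operad with $H_d(\B\cA(n))=0$ for $d<n-1$. Then there is a dg subcooperad $\cC\subset\B\cA$ with the following properties:
\begin{enumerate}
\item $\cC(n)$ is concentrated in degrees $\ge n-1$;
\item $\cC(n)_d$ is a direct summand of the $\kk[\Sy_n]$-module $\B\cA(n)_d$;
\item the inclusion is a quasi-isomorphism.
\end{enumerate}
\end{pp}

\begin{proof}
Define the \emph{excess} of an element of $\B\cA(n)_d$ to be $d-(n-1)$. The excess of a labelled tree is the sum of the excesses of its vertices. The internal differential lowers the excess of one vertex by one. Contracting an edge between vertices of excess $e$ and $e'$ produces a vertex of excess $e+e'-1$.

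Call a vertex \emph{high} if its excess is positive, and \emph{low} otherwise. The labels of low vertices, together with the unit, form a dg suboperad of $\cA$. Let $L\subset\B\cA$ be its bar construction. Each $L(n)$ is a bounded complex of projectives, concentrated in excess $\le0$. Let $Z(n)$ be its module of cycles of excess zero.

A \emph{block} of a labelled tree is a maximal connected set of low vertices. By collapsing each block to a single vertex, we get a decomposition of graded modules
\begin{equation}\label{eq:blocks}
\B\cA(n)=\bigoplus_\theta\ \bigotimes_{v\text{ high}}s\cA(I_v)_{+}\ \otimes\bigotimes_{w\text{ block}}L(I_w).
\end{equation}
Here $\theta$ runs over trees with these two kinds of vertices, no two blocks being adjacent. The set of inputs of a vertex $v$ is $I_v$, and the subscript $+$ denotes the part of positive excess.

Write $d=d_L+d_+$, where $d_L$ is induced by the differentials of the factors $L(I_w)$. Then $d_+$ applies the internal differential at a high vertex, or contracts an edge with a high end. Let $p\geq 0$ be the total excess of the high vertices. It is preserved by $d_L$ and strictly lowered by $d_+$. So $p$ defines an exhaustive increasing filtration of $\B\cA(n)$, with first term $L(n)$ and associated graded differential $d_L$.

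\emph{Step 1.} We claim that $L(n)$ is equivariantly the direct sum of $Z(n)$ and a contractible complex. Assume this in arities less than $n$. If a tree $\theta$ in \eqref{eq:blocks} has a high vertex, then all its blocks have arity less than $n$. The $d_L$-homology of its summand is therefore obtained by replacing each $L$ by $Z$, and lies in positive excess. Hence $\B\cA(n)/L(n)$ has homology only in positive excess.

By the long exact sequence and the hypothesis, $L(n)$ has no homology in negative excess. A bounded complex of projectives which is exact below its top degree splits, starting from the bottom. This proves the claim.

\emph{Step 2.} Let $\cC$ be obtained by replacing each $L$ by $Z$ in \eqref{eq:blocks}. Properties (\emph{i}) and (\emph{ii}) follow from Step~1.

Let $T\subset\B\cA$ be spanned by the trees with no vertex of negative excess, and let $T'$ be spanned by the other trees. Then $T$ is a graded subcooperad. In \eqref{eq:blocks} it is obtained by replacing each $L$ by its part of excess zero. We have $d_+T\subset T$ and $d_LT\subset T'$. By Step~1, the kernel of $d_L$ on $T$ is $\cC$. Therefore
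\[
\cC=\{x\in T\mid dx\in T\},
\]
which shows that $\cC$ is a subcomplex.

Let $x\in\cC$. Both $\Delta_Sx$ and $d\Delta_Sx=\Delta_Sdx$ lie in $T\otimes T$. Taking components in $T'\otimes T$ and $T\otimes T'$, we see that $d_L\otimes1$ and $1\otimes d_L$ both annihilate $\Delta_Sx$. As $T$ is $\kk$-projective and $\cC$ is a summand of $T$, it follows that
\[
\Delta_Sx\in(\cC\otimes T)\cap(T\otimes\cC)=\cC\otimes\cC .
\]
Thus $\cC$ is a dg subcooperad.

\emph{Step 3.} On the associated graded complexes for $p$, the inclusion of $\cC$ is a sum of tensor products of identities and homotopy equivalences $Z(I_w)\to L(I_w)$. The filtration is exhaustive and bounded below, so (\emph{iii}) follows.
\end{proof}

\section{Koszul models}\label{S:models}

We now combine the two constructions. Unless stated otherwise we take $M=\infty$. For a projective operad $\cA$, Theorem~\ref{thm:coop} and Lemma~\ref{lm:counit} give a natural zigzag of strong equivalences between projective operads,
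\begin{equation}\label{eq:zigzag}
\K(\B\cA)\longleftarrow\Omega\widetilde{\B\cA}\longrightarrow\Omega\B\cA\longrightarrow\cA .
\end{equation}

\begin{thm}\label{thm:main}
Let $\cP$ be a connected dg operad over a commutative ring, and let $\cA$ be a cofibrant replacement of $\cP$.
\begin{enumerate}
\item The operad $\cP$ has a Koszul model which depends functorially on $\cP$.
\item If $\cP$ is non-negatively graded, then it has a non-negatively graded Koszul model if and only if $H_d(\B\cA(n))=0$ whenever $d<n-1$.
\item If $\cP$ is weakly equivalent to a quasi-free operad on a finite projective $\Sy$-module, then it has a finitely presented Koszul model.
\end{enumerate}
\end{thm}

\begin{proof}
(\emph{i}) Choose $\cA$ functorially, using \ref{H1}. Then $\B\cA$ is $\Sy$-cofibrant, and $\K(\B\cA)$ is a Koszul model of $\cP$ by Theorem~\ref{thm:coop} and \eqref{eq:zigzag}.

(\emph{ii}) All operads are fibrant, so $\cA$ maps by a quasi-isomorphism to any operad that is weakly equivalent to $\cP$. By \ref{H2}, the homology of $\B\cA$ therefore agrees with that of the bar construction of any $\Sy$-cofibrant model of $\cP$. If $\cK$ is a non-negatively graded Koszul model, this homology is $H(\cK^\ash)$. The module $\cK^\ash(n)$ lies in the span of trees with $n-1$ vertices, each of degree at least $1$. So the condition is necessary.

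Conversely, assume the condition and choose $\cA$ non-negatively graded. The cooperad $\cC$ of Proposition~\ref{pp:trunc} is projective and non-negatively graded, hence $\Sy$-cofibrant. The maps $\Omega\cC\to\Omega\B\cA\to\cA$ are quasi-isomorphisms. By Theorem~\ref{thm:coop}, $\K(\cC)$ is a non-negatively graded Koszul model of $\cP$.

(\emph{iii}) Let $\cA'$ be the given quasi-free operad, and choose $M<\infty$ so that its generators have arity at most $M$. The modules $\cA'(n)$ and $\B\cA'(n)$ are bounded complexes of finitely generated projectives. Let $\cC\subset\B\cA'$ be the subcooperad consisting of the arities $\le M$. It is finite and $\Sy$-cofibrant. By \ref{H2}, the complex $\B\cA'(n)$ is acyclic for $n>M$, so the inclusion is a quasi-isomorphism. Hence $\Omega\cC$ is weakly equivalent to $\cP$. Now apply Theorem~\ref{thm:coop} with this value of $M$.
\end{proof}

Morphisms can be described in the same terms. Let $\mathsf{Kos}$ be the category of binary quadratic Koszul operads $\cK$ for which $\cK$ and $\cK^\ash$ are $\Sy$-cofibrant. A morphism in $\mathsf{Kos}$ is simply an equivariant chain map of generators which preserves the relations.

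\begin{cor}
The inclusion of $\mathsf{Kos}$ into the category of connected operads becomes an equivalence after inverting quasi-isomorphisms.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:coop} and \ref{H2}, the functor $\K$ preserves quasi-isomorphisms of $\Sy$-cofibrant cooperads. So $\cP\mapsto\K(\B\cA)$ descends to the localizations. By \eqref{eq:zigzag}, it is naturally weakly equivalent to the identity as a functor on connected operads. For $\cP$ in $\mathsf{Kos}$ we have natural morphisms inside $\mathsf{Kos}$,
\[
\K(\B\cA)\longrightarrow\K(\B\cP)\longleftarrow\K(\cP^\ash)\xrightarrow{\ \Q(\pi)\ }\Q(\cP^\ash)=\cP .
\]
The first two are quasi-isomorphisms. So is the last, because $\Omega\pi$ and the Koszul resolutions of its source and target are quasi-isomorphisms.
\end{proof}

\section{Applications}\label{S:appl}

We first apply the construction to the classical operads. We then treat algebras with finitely many terms, and finally partition Lie algebras.

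\subsection{Hemistrict Lie algebras and a Koszul \texorpdfstring{$E_\infty$}{E-infinity}-operad}\label{S:hP}
Let $\cP$ be a binary quadratic Koszul operad, concentrated in degree zero, with each $\cP(n)$ finitely generated and projective over $\kk$. The operads $\Lie$ and $\Com$ qualify over every ring \cite{Fr04}.

Let $\cE$ be the connected Barratt--Eccles operad \cite{BF}. The arity-wise tensor product $\cA=\cP\otimes\cE$ is projective, non-negatively graded, and finitely generated in each arity and degree. The map $\cA\to\cP$ is a $\kk$-linear homotopy equivalence. Hence $H(\B\cA(n))=\cP^\ash(n)$, which lies in degree $n-1$. Let $\cC\subset\B\cA$ be the cooperad of Proposition~\ref{pp:trunc}, and put
\[
h\cP=\K(\cC).
\]
This is a non-negatively graded Koszul model of $\cP$, so it has a quasi-isomorphism onto $H_0(h\cP)=\cP$. Applying $\B$, we see that the induced morphism $h\cP^\ash\to\cP^\ash$ is a quasi-isomorphism as well. In particular, we have proved the following.

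\begin{cor}\label{cor:hP}
Over any commutative ring there are non-negatively graded binary quadratic Koszul operads $h\Com$ and $h\Lie$ which are arity-wise projective resolutions of $\Com$ and $\Lie$. In particular, $h\Com$ is an $E_\infty$-operad, and $\Omega(h\Com^\ash)$ and $\Omega(h\Lie^\ash)$ are cofibrant resolutions of $\Com$ and $\Lie$.
\end{cor}

We call $h\Lie$-algebras \emph{hemistrict Lie algebras}. By \ref{H3}, every algebra over $\Omega(h\Lie^\ash)$ is quasi-isomorphic to a hemistrict one. Likewise, every non-unital $E_\infty$-algebra is equivalent to a complex with binary products that satisfy quadratic identities.

\begin{cor}
For every $m\geq1$, the connected chain operad of little $m$-cubes has a non-negatively graded Koszul model over any commutative ring.
\end{cor}

\begin{proof}
By \cite{Fr11}, its bar homology is the Koszul dual cooperad of its homology. That homology is a non-negatively graded binary quadratic operad, so its Koszul dual lies in degrees $\ge n-1$ in arity $n$. Now apply Theorem~\ref{thm:main}(\emph{ii}).
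\end{proof}

\subsection{Weak Lie \texorpdfstring{$n$}{n}-algebras}
We keep the notation of Section~\ref{S:hP}. A complex has \emph{$n$ terms} if it is concentrated in degrees $0,\dots,n-1$. Following the proposal of \cite{Deh}, a \emph{weak Lie $n$-algebra} is an algebra on an $n$-term complex over a non-negatively graded cofibrant resolution of $\Lie$. We use the same terminology for $\cP$. By the next lemma, the homotopy category of these algebras does not depend on the resolution, so we may use $\Omega\cC$.

\begin{lm}\label{lm:nterm}
A quasi-isomorphism of non-negatively graded $\Sy$-cofibrant operads induces an equivalence between their categories of $n$-term algebras, localized at the quasi-isomorphisms.
\end{lm}

\begin{proof}
Let $V$ be a non-negatively graded algebra over a non-negatively graded operad. We claim that $V_{\ge n}+dV_n$ is a dg ideal. An operation with an input in this submodule has its value in degree at least $n-1$. If the degree is $n-1$, then the operation and the other inputs have degree zero and are cycles, so the value is a boundary. This proves the claim.

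The quotient by this ideal is left adjoint to the inclusion of $n$-term algebras. Both functors preserve quasi-isomorphisms, and the counit is an isomorphism. So the localized category of $n$-term algebras is the full subcategory of the homotopy category on the algebras whose homology vanishes in degrees $\ge n$. The equivalence \ref{H3} preserves underlying complexes, and hence restricts to these subcategories.
\end{proof}

\begin{thm}\label{thm:nterm}
For every $n\ge1$ there is a finitely presented, non-negatively graded, projective Koszul operad $h_n\cP$ such that the homotopy category of weak $\cP$ $n$-algebras is equivalent to that of strict $h_n\cP$-algebras on $n$-term complexes. This applies in particular to $\cP=\Lie$ and $\cP=\Com$.
\end{thm}

\begin{proof}
Let $\cC^{[n]}\subset\cC$ be the part in degrees $\le n+1$. It is a dg subcooperad, because $\cC$ is non-negatively graded. By Proposition~\ref{pp:trunc}, it vanishes in arities greater than $M=n+2$, and it is finite and projective. Put $h_n\cP=\K(\cC^{[n]})$, with this value of $M$. The stated properties of $h_n\cP$ follow from Theorem~\ref{thm:coop}.

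The endomorphism operad of an $n$-term complex vanishes in degrees $\ge n$. A twisting morphism from $\cC$ to it therefore vanishes in degrees $\ge n+1$, and the Maurer--Cartan equation is vacuous on elements of degree $\ge n+2$. So $\Omega\cC$ and $\Omega\cC^{[n]}$ have the same $n$-term algebras. It remains to apply Lemma~\ref{lm:nterm} to the two quasi-isomorphisms that connect $h_n\cP$ with $\Omega\cC^{[n]}$ in Theorem~\ref{thm:coop}.
\end{proof}

\begin{rk}\label{rk:size}
If $2$ is not invertible in $\kk$, then $\Lie(2)$ and $\Com(2)$ have infinite projective dimension over $\kk[\Sy_2]$. No Koszul model of $\Lie$ or $\Com$ can then be finitely generated, so the operad in Theorem~\ref{thm:nterm} has to be an approximation. The operads $h\Lie$ and $h\Com$ are larger than this obstruction requires, as they have infinitely many generators already in degree zero. We do not claim that they extend the explicit formulas of \cite{BKS} or \cite{Deh}. We do not know whether there are non-negatively graded Koszul models with finitely many generators in each degree.
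\end{rk}

\subsection{Partition Lie algebras}
Let $\kk$ be a field. By Brantner--Mathew \cite{BrM}, formal moduli problems for $E_\infty$-algebras over $\kk$ are equivalent to spectral partition Lie algebras. We use two results of Brantner--Campos--Nuiten \cite{BCN}.

First, there is a connected projective operad $\Lie^\pi$ whose algebras, localized at the quasi-isomorphisms, form the $\infty$-category of spectral partition Lie algebras. Second, for an operad whose underlying $\Sy$-module is tamely cofibrant, this localization depends only on the tame weak equivalence class of the operad. Projective $\Sy$-modules are tamely cofibrant, and strong equivalences are tame weak equivalences.

In positive characteristic $\Lie^\pi$ is not $\Sy$-cofibrant, and a cofibrant replacement would change its homotopy theory of algebras. But the zigzag \eqref{eq:zigzag} needs only projectivity, and it consists of strong equivalences. Applying it to $\cA=\Lie^\pi$ gives the following.

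\begin{cor}
Over any field, spectral partition Lie algebras are equivalent to strict algebras over the binary quadratic Koszul operad $\K(\B\Lie^\pi)$, localized at the quasi-isomorphisms.
\end{cor}

\appendix

\section{Computations}

\subsection{Proof of Lemma \ref{lm:coop}}\label{A:coass}
We check coassociativity on the summand of $\tC(I)$ indexed by $a$, $c$ and $f$. Each of the composites below inserts the same two elements $\iota_b\otimes\omega_b$ and $\iota_{b'}\otimes\omega_{b'}$, which have degree zero, and then reorders the factors by the Koszul rule. It is therefore enough to compare their effect on $\xi\in\cC_f$.

Let $S'\subsetneq S$. Suppose that we first decompose along $S'$, and then decompose the lower factor along $S/S'$. We obtain a sum over pairs of surjections
\[
g'\colon X_{a|S'}\to[b'],\qquad g\colon X_{(a/b')|(S/S')}\to[b]
\]
such that $f=h\hat g\hat g'$ for some $h$. The term belonging to such a pair is
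\[
(\delta_{h,\hat g}\otimes1)\,\delta_{h\hat g,\hat g'}(\xi).
\]
Suppose instead that we first decompose along $S$, and then decompose the upper factor along $S'$. We sum over surjections $g''\colon X_{a|S}\to[b]$ whose extension is a right factor of $f$, and over factorizations $g''=g\,(g'\sqcup\id)$. This is the same indexing set. By \ref{D2} and \ref{D3}, the term belonging to $(g,g')$ is now
\[
(1\otimes\delta_{\hat g,\hat g'})\,\delta_{h,\hat g\hat g'}(\xi).
\]
The two terms agree by \ref{D1}.

Let $S$ and $S'$ be disjoint. In either order, the two decompositions give a sum over pairs
\[
g\colon X_{a|S}\to[b],\qquad g'\colon X_{a|S'}\to[b']
\]
such that $f=hk$ for some $h$, where $k=g\sqcup g'\sqcup\id$. By \ref{D1}, the corresponding term is obtained from $\delta_{h,k}(\xi)$ by decomposing $\cC_k$ along one of the two factorizations of $k$ into extensions of $g$ and $g'$. By \ref{D2} and \ref{D3}, both decompositions are the canonical identification $\cC_k=\cC_g\otimes\cC_{g'}$, up to the symmetry which exchanges the two factors. This proves Lemma~\ref{lm:coop}. \qed

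\begin{thebibliography}{99}

\bibitem{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem{BeM} C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem{BKS} L.~Borsten, H.~Kim and C.~Saemann, \emph{$E_2L_\infty$-algebras, generalized geometry, and tensor hierarchies}, arXiv:2106.00108.

\bibitem{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, Mem. Amer. Math. Soc., arXiv:2104.03870.

\bibitem{BrM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem{Deh} M.~Dehling, \emph{On weak Lie 3-algebras}, arXiv:1710.11104.

\bibitem{DV} M.~Dehling and B.~Vallette, \emph{Symmetric homotopy theory for operads}, arXiv:1503.02701.

\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. 153 (2010), 363--396.

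\bibitem{Fr04} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004), 115--215.

\bibitem{Fr09a} B.~Fresse, \emph{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, Contemp. Math. 504 (2009), 125--188.

\bibitem{Fr09b} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{Fr11} B.~Fresse, \emph{Koszul duality of $E_n$-operads}, Selecta Math. 17 (2011), 363--434.

\bibitem{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem{GK} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.

\bibitem{Hin} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323; erratum, arXiv:math/0309453.

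\bibitem{Hof} E.~Hoffbeck, \emph{A Poincar\'e--Birkhoff--Witt criterion for Koszul operads}, Manuscripta Math. 131 (2010), 87--110.

\bibitem{KT} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem{KM} I.~Kriz and J.~P.~May, \emph{Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).

\bibitem{LGR} B.~Le Grignou and V.~Roca i Lucio, \emph{Homotopical operadic calculus in positive characteristic}, arXiv:2310.13095.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{Pr} S.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem{RS} B.~Richter and S.~Sagave, \emph{A strictly commutative model for the cochain algebra of a space}, Compos. Math. 156 (2020), 1718--1743.

\bibitem{Roy} D.~Roytenberg, \emph{On weak Lie 2-algebras}, arXiv:0712.3461.

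\bibitem{Val} B.~Vallette, \emph{Homotopy theory of homotopy algebras}, arXiv:1411.5533.

\end{thebibliography}

\end{document}
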